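\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\CHh}[1]{CH^{#1}_{\mathrm{hom}}(X)}
\newcommand{\chap}[1]{\par\bigskip\bigskip\noindent
  \underline{\textbf{#1}}\par\nopagebreak\bigskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\square$\par}
\newtheorem{lemma}{Lemma}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\itshape}
  {\par\medskip}
\title{\bf Bloch's biextension and the Cauchy kernel of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} {\small Let $X$ be a smooth complex projective variety
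and $p+q=\dim(X)+1$. We give a short proof that Bloch's biextension of
$\CHh{p}\times\CHh{q}$ is canonically the pullback of the Poincar\'e
biextension of the intermediate Jacobians. The isomorphism is given by
integrals of one differential form on $X\times X$, the same for all cycles,
and its properties follow from Stokes' formula. No regulators, Deligne
cohomology or mixed Hodge structures are used.}

\chap{\S\ 0. Introduction}

Let $X$ be a smooth connected projective variety of dimension $d$ over $\C$,
and let $1\le p,q\le d$ satisfy $p+q=d+1$. Two biextensions by $\C^*$ belong
to these data. The Poincar\'e biextension $\P$ lives on the product of the
dual tori $\cJ^p(X)$ and $\cJ^q(X)$. The biextension $\E$ of [Bloch 89] lives
on $\CHh{p}\times\CHh{q}$, and is generated by symbols $\langle Z,W\rangle$
attached to disjoint homologically trivial cycles. Bloch conjectured that the
Abel-Jacobi map $\psi$ relates the two. This is the main theorem of
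[M\"uller-Stach 95], and we prove it in the following form:

\begin{claim}{Theorem}
There is a canonical isomorphism of biextensions
$\E\cong(\psi\times\psi)^*\P$.
\end{claim}

The idea is to imitate the Cauchy kernel $\frac1{2\pi i}\,d\log(x-y)$ of the
complex plane. Hodge theory provides a form $K$ of type $(d,d-1)$ on
$X\times X$ which is singular only along the diagonal. If $Z=\partial\Gamma$,
we send $\langle Z,W\rangle$ to the point of $\P$ with fiber coordinate
\[
\exp\Big(2\pi i\int_{\Gamma\times W}K\Big).
\]
Stokes' formula for $K$ shows that this point is well defined. Stokes' formula
for $\log f\cdot K$ shows that it obeys Bloch's relations.

The argument of [M\"uller-Stach 95] uses the regulator from relative higher
Chow groups to Deligne cohomology, and is carried out for one $W$ at a time.
The isomorphism of biextensions is proved twice in [Gorchinskiy 08,
Prop.~4.3]. The first proof interprets both sides through pairings of
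complexes and needs the multiplicativity of the regulator in the derived
category. The second is explicit and is the nearest to ours. It rests on the
mixed Hodge structures of the pairs $(X\setminus|Z|,|W|)$, on logarithmic
forms, and on the action of correspondences on these structures. A comparison
in families, again through Deligne cohomology, is in [Nakayama 25].

Several of our ingredients are known. The point of $\P$ attached to two
disjoint cycles goes back to [Hain 90]. For $p=q$, [Caib\u{a}r-Clemens 11]
describe it by the flat model of \S\ 1 and Green currents of the individual
cycles. They have a reciprocity law like (5) below, and they obtain
logarithmic poles in families from growth estimates for the height pairing.
Kernels on $X\times X$ are used for linking numbers and heights in
[Harris 93]. Lemma 1 is the usual integrality property of differential
characters [Cheeger-Simons 85], and Lemma 2 is a standard formula, compare
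[Kerr-Lewis-M\"uller-Stach 06].

Our simplification is to move the whole comparison to the diagonal. The only
singularity is then along a submanifold which is linear in local coordinates,
whatever the cycles look like. A convolution handles it, with no growth
estimate for $K$ and no transversality. Moreover one computation gives the
relations in both variables.

The sections are:

\S\ 1. The Poincar\'e biextension in real coordinates.\\
\S\ 2. Facts about the diagonal.\\
\S\ 3. Bloch's biextension.\\
\S\ 4. Proof of the pullback theorem.

Chains are compact subanalytic chains with integer coefficients. They compute
singular homology and satisfy Stokes' formula [Hardt 75]. Homological
equivalence is taken with integer coefficients. We write $e(t)=\exp(2\pi it)$,
$M=X\times X$, and $D\subset M$ for the diagonal.

\chap{\S\ 1. The Poincar\'e biextension in real coordinates}

Let $\Lambda$ and $\Lambda'$ be $H_{2q-1}(X,\Z)$ and $H_{2p-1}(X,\Z)$ modulo
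torsion. As real tori,
\[
\cJ^p(X)=\big(F^qH^{2q-1}(X,\C)\big)^*/\Lambda=\Lambda_\R/\Lambda,
\qquad \cJ^q(X)=\Lambda'_\R/\Lambda'.
\]
Fix a K\"ahler metric on $X$. Integration of harmonic forms over a chain
$\Gamma$, closed or not, defines a real homology class $a(\Gamma)$. If an
algebraic cycle $Z$ equals $\partial\Gamma$, then $\psi(Z)$ is $a(\Gamma)$
modulo the lattice.

For $a\in\Lambda_\R$ and $b\in\Lambda'_\R$ let $a\cdot b$ be the value of the
cohomology class of $D$ on $a\times b$. This is the intersection pairing, with
a definite choice of sign, and it is unimodular on $\Lambda\times\Lambda'$.
The duality $\cJ^q(X)\cong\Pic^0(\cJ^p(X))$ sends $b$ to the flat line bundle
$L_b$ with unitary multipliers $e(\lambda\cdot b)$, $\lambda\in\Lambda$
(Appell-Humbert, see [Mumford 70]). The Poincar\'e bundle, trivialized along
$\{0\}\times\cJ^q(X)$, restricts to $L_b$ on $\cJ^p(X)\times\{b\}$. Hence $\P$
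is the set of classes $[a,b,z]$ of triples in
$\Lambda_\R\times\cJ^q(X)\times\C^*$ under
\begin{equation}
[a,b,z]=[a+\lambda,\ b,\ e(\lambda\cdot b)z],\qquad\lambda\in\Lambda .
\end{equation}
Its two laws of composition are
\[
[a,b,z]+[a',b,z']=[a+a',b,zz'],\qquad [a,b,z]+[a,b',z']=[a,b+b',zz'].
\]
Indeed, the laws are the holomorphic isomorphisms
$pr_1^*L_b\otimes pr_2^*L_b\cong\mathrm{sum}^*L_b$ and
$L_b\otimes L_{b'}\cong L_{b+b'}$ normalized at the origin. These are unique
by compactness, and the formulas define such isomorphisms.

\chap{\S\ 2. Facts about the diagonal}

We need the $\partial\db$-lemma for currents [Gillet-Soul\'e 90, \S\ 1.2]:
\emph{on a compact K\"ahler manifold, a closed current $T$ of type $(r,s)$
which is $d$-exact or $\partial$-exact equals $\db\partial S$, where $S$ has
type $(r-1,s-1)$ and is smooth wherever $T$ is.} One takes
$S=\partial^*\db^*N^2T$, with $N$ the Green operator. The smoothness is
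elliptic regularity.

By the K\"unneth formula, the harmonic $(d,d)$-form representing the class of
$D$ is a finite sum $\Omega=\sum\alpha_k\otimes\beta_k$, where $\alpha_k$ and
$\beta_k$ are harmonic forms of pure type on $X$. Write
$\delta_D-\Omega=\db\partial G$ as above, and define the \emph{Cauchy kernel}
as $K=\partial G$. Thus
\[
K\text{ has type }(d,d-1),\qquad K\text{ is smooth off }D,\qquad
dK=\delta_D-\Omega .
\]

Near a point of $D$, use the same holomorphic coordinates on both factors and
put $u(x,y)=x-y\in\C^d$, so that $\delta_D=u^*\delta_0$. Convolution with a
nonnegative approximate identity on $\C^{2d}$ preserves types and commutes
with $d$. It gives, near that point, smooth forms $K_\eps$ and $\Omega_\eps$
with
\begin{equation}
dK_\eps=u^*\mu_\eps-\Omega_\eps .
\end{equation}
Here $\mu_\eps$ is a nonnegative $2d$-form on $\C^d$ of integral $1$, whose
support shrinks to $0$ as $\eps\to0$. We have $\Omega_\eps\to\Omega$ locally
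uniformly, and $K_\eps\to K$ locally uniformly off $D$.

\begin{lemma}
If $c$ is a $2d$-chain on $M$ whose boundary avoids $D$, then
$\int_c\Omega+\int_{\partial c}K$ is an integer.
\end{lemma}

\pf By Stokes' formula the expression vanishes if $c$ avoids $D$, and also if
$c$ is a boundary. So it is a homomorphism on $H_{2d}(M,M\setminus D;\Z)$. By
the Thom isomorphism this group is generated by a small ball
$B=\{|u|\le r,\ y=y_0\}$. By (2) the value on $B$ is
\[
\lim_{\eps\to0}\Big(\int_B\Omega_\eps+\int_{\partial B}K_\eps\Big)
=\lim_{\eps\to0}\int_Bu^*\mu_\eps=1 .\tag*{$\square$}
\]

Let $f$ be a nonzero rational function on an irreducible projective variety
$V$ of dimension $n$. Take a resolution $\tilde V$ on which $f$ is a morphism
to the projective line and its divisor has normal crossings. Choose a ray
$\gamma$ from $\infty$ to $0$ containing no critical value of $f$ in its
interior, and a branch of $\log$ on the complement of $\gamma$. Let $\Gamma_f$
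be the chain $f^{-1}(\gamma)$, oriented by $\gamma$ and the complex fibers and
pushed down to $V$. Then $\partial\Gamma_f=\dv f$. For constant $f$ we have
$\Gamma_f=0$.

\begin{lemma}
For every smooth form $\omega$ of type $(n,n-1)$ on $\tilde V$,
\[
2\pi i\int_{\Gamma_f}\omega=\int_V\log f\cdot d\omega .
\]
\end{lemma}

\pf By type, $df\wedge\omega=0$, so
$d(\log f\cdot\omega)=\log f\cdot d\omega$. Apply Stokes' formula on
$\{r\le|f|\le1/r\}\subset\tilde V$, cut open along $f^{-1}(\gamma)$. The values
of $\log f$ on the two banks of the cut differ by $2\pi i$, which gives the
left side as $r\to0$. Near its divisor $f^{\pm1}$ is locally a monomial, so
the remaining boundary $|f|=r^{\pm1}$ has volume $O(r^\kappa)$ for some
$\kappa>0$. Its contribution is $O(r^\kappa|\log r|)$ and tends to zero. \fin

Now let $n=d$ and let $V$ be finite over $M$, for example a subvariety. We
omit the map to $M$ from the notation. Suppose that only finitely many points
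$v\in V$ lie on $D$. Near each of them $u:V\to\C^d$ is a branched covering,
and its degree $m_v$ is the intersection multiplicity of $V$ and $D$ at $v$
[Draper 69].

\begin{lemma}
If $f$ is a unit at the points $v$ and $\gamma$ avoids the values $f(v)$, then
\[
2\pi i\int_{\Gamma_f}K=\sum_v m_v\log f(v)-\int_V\log f\cdot\Omega .
\]
\end{lemma}

\pf Choose disjoint charts as in (2) around the points where $V$ meets $D$.
Let $\chi$ be a cutoff function supported in these charts and equal to $1$
near those points. Take its support so small that on
$V\cap\operatorname{supp}\chi$ the function $f$ is a unit with no value in
$\gamma$. The form
\[
\omega_\eps=(1-\chi)K+\chi K_\eps
\]
has type $(d,d-1)$, is smooth near $V$, and equals $K$ along $\Gamma_f$.
By (2), on $V$ we have
\[
d\omega_\eps=\chi\,u^*\mu_\eps-\Omega
+\chi\,(\Omega-\Omega_\eps)+d\chi\wedge(K_\eps-K).
\]
The last two terms tend to zero uniformly, since
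$V\cap\operatorname{supp}d\chi$ is compact and avoids $D$. For small $\eps$
the first term is a positive measure on $V$, with mass $m_v$ in a shrinking
neighborhood of each $v$ and no mass elsewhere. Apply Lemma 2 to $\omega_\eps$
and let $\eps\to0$. \fin

\chap{\S\ 3. Bloch's biextension}

We recall the definition of [Bloch 89] in terms of generators and relations,
see [Gorchinskiy 08, \S\S\ 2.2 and 4.1].

Let $W$ be a cycle of codimension $q$. Let $Y$ be an irreducible
$q$-dimensional subvariety of $X$, or the normalization of one, and let
$f\in\C(Y)^*$. We call $f$ \emph{admissible for $W$} if $Y$ meets $|W|$ in
finitely many points and $f$ is a unit at each of them. In this case put
\[
f(W)=\prod_y f(y)^{m_y},\qquad\text{where } Y\cdot W=\sum_y m_y\,y .
\]
By the definition of the intersection product, $m_y$ is the multiplicity with
which $Y\times W$ meets $D$ at $(y,y)$ [Fulton 84, \S\ 8.2]. The same
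notions apply with $p$ and $q$ exchanged.

The elements of $\E$ are the expressions $c\langle Z,W\rangle$, where
$c\in\C^*$ and $Z,W$ are disjoint homologically trivial cycles of codimensions
$p,q$, subject to
\begin{align}
\langle Z+\dv f,\,W\rangle&=f(W)\,\langle Z,W\rangle
 &&\text{for $f$ admissible for $W$,}\\
\langle Z,\,W+\dv g\rangle&=g(Z)\,\langle Z,W\rangle
 &&\text{for $g$ admissible for $Z$.}
\end{align}
The two laws of composition make the symbol additive in each entry. The moving
lemmas underlying the construction ensure that $\C^*$ acts transitively on
each fiber of $\E\to\CHh{p}\times\CHh{q}$, that no fiber is empty, and that
two composable elements can be written with a common entry. Bloch also shows
that the action is free. We shall not assume this.

\textbf{Remark:} In [M\"uller-Stach 95] the part $\E_W$ of $\E$ over
$\CHh{p}\times\{W\}$ is presented as a pushout of the relative Chow group of
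$(X,|W|)$ along the evaluation map $CH^p(|W|,1)\to\C^*$. A cycle disjoint from
$|W|$ has a class in that relative group. The graph of $f$ is a higher cycle
with boundary $\dv f$, and its restriction to $W$ evaluates to $f(W)$. So (3)
holds in the pushout. The resulting map between the two extensions is the
identity on $\C^*$ and on $\CHh{p}$, and therefore identifies them.

\chap{\S\ 4. Proof of the pullback theorem}

Let $Z,W$ be disjoint and homologically trivial, of codimensions $p,q$. Since
$|W|$ has real dimension $2p-2$, duality gives
$H_{2q-1}(X,X\setminus|W|)=H^{2p-1}(|W|)=0$. Hence $Z=\partial\Gamma$ for a
chain $\Gamma$ avoiding $|W|$. Likewise $W=\partial\Gamma'$ with $\Gamma'$
avoiding $|Z|$. For any such chains,
$\partial(\Gamma\times\Gamma')=Z\times\Gamma'-\Gamma\times W$ avoids $D$, and
\[
\int_{\Gamma\times\Gamma'}\Omega=\sum_k\int_\Gamma\alpha_k\int_{\Gamma'}\beta_k
=a(\Gamma)\cdot a(\Gamma').
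\]
So Lemma 1 gives the reciprocity law
\begin{equation}
\int_{\Gamma\times W}K\equiv\int_{Z\times\Gamma'}K+a(\Gamma)\cdot a(\Gamma')
\pmod\Z .
\end{equation}

\begin{claim}{Theorem}
The rule
\[
\langle Z,W\rangle\longmapsto
\sigma(Z,W)=\Big[\,a(\Gamma),\ \psi(W),\ e\Big(\int_{\Gamma\times W}K\Big)\Big]
\]
defines an isomorphism of biextensions $\E\to(\psi\times\psi)^*\P$. It does
not depend on the choice of $\Gamma$, of $G$, or of the K\"ahler metric.
\end{claim}

\pf \emph{(a) $\sigma$ is well defined and biadditive.} Two choices of
$\Gamma$ differ by a closed chain $\lambda$ avoiding $|W|$. By (5) with $Z=0$
we have $e(\int_{\lambda\times W}K)=e(\lambda\cdot\psi(W))$. By (1), the two
choices give the same point of $\P$, and it lies over $(\psi(Z),\psi(W))$. The
formula is additive in $\Gamma$, hence in $Z$. It is additive in $W$ because
$\Gamma$ can be chosen to avoid two given cycles at once.

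\emph{(b) $\sigma$ satisfies Bloch's relations.} Let $f\in\C(Y)^*$ be
admissible for $W$. Choose $\gamma$ to avoid the values of $f$ on $Y\cap|W|$,
so that $\Gamma_f$ avoids $|W|$. A harmonic form of degree $2q-1$ in $F^q$
pulls back to a closed $(q,q-1)$-form on $\tilde Y$, so its integral over
$\Gamma_f$ vanishes by Lemma 2. These forms and their conjugates span all
harmonic forms of that degree. Hence $a(\Gamma_f)=0$.

Apply Lemma 3 to $f\circ pr_1$ on the components of $Y\times W$ and add up with
multiplicities. The terms containing $\Omega$ give
$\sum_k\int_Y\log f\cdot\alpha_k\int_W\beta_k$, which is zero because $W$ is
homologically trivial. We have shown
\[
a(\Gamma_f)=0,\qquad e\Big(\int_{\Gamma_f\times W}K\Big)=f(W).
\]
If $g\in\C(Y')^*$ is admissible for $Z$, the same argument for $g\circ pr_2$
on $Z\times Y'$ gives
\[
a(\Gamma_g)=0,\qquad e\Big(\int_{Z\times\Gamma_g}K\Big)=g(Z).
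\]
Insert the first pair of formulas into the definition of $\sigma$, and the
second pair into (5) with $\Gamma'=\Gamma_g$. We get
\[
\sigma(\dv f,W)=[0,\psi(W),f(W)],\qquad \sigma(Z,\dv g)=[a(\Gamma),0,g(Z)].
\]
By biadditivity, $\sigma$ satisfies (3) and (4).

Thus $\sigma$ defines a $\C^*$-equivariant map $\E\to(\psi\times\psi)^*\P$
over $\CHh{p}\times\CHh{q}$ which respects both laws. On each fiber it maps a
single $\C^*$-orbit to a $\C^*$-torsor, so it is bijective. This proves the
isomorphism.

\emph{(c) Independence of the metric and of $G$.} Mark a second choice by
hats, so that $\hat\omega$ is the new harmonic form in the class of $\omega$.
For $\omega$ of pure type, $\omega-\hat\omega=\db\partial\phi=d\partial\phi$
with $\phi$ smooth. If $\omega$ is in $F^q$, then so is $\partial\phi$, which
therefore vanishes on $Z$. Hence $a(\Gamma)$ is unchanged.

Write $\alpha_k-\hat\alpha_k=\db\partial\phi_k$ and
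$\beta_k-\hat\beta_k=\db\partial\theta_k$, and put
$\Phi=\sum(\phi_k\otimes\beta_k+\hat\alpha_k\otimes\theta_k)$. Then
$\db\partial\Phi=\Omega-\hat\Omega$, so $\partial(\hat G-G-\Phi)$ is closed.
The $\partial\db$-lemma gives
\[
\hat K-K=\partial\Phi+d\partial S,
\]
with $S$ smooth off $D$ and $\partial S$ of type $(d,d-2)$. The integral of
$\partial\Phi$ over $\Gamma\times W$ is zero, because
$\int_W\beta_k=\int_W\partial\theta_k=0$. That of $d\partial S$ equals
$\int_{Z\times W}\partial S$, which is zero because $\dim(Z\times W)=d-1$. \fin

Fixing $W$ and restricting to the fibers over it, we obtain:

\begin{claim}{Corollary}
The extension $\E_W$ of $\CHh{p}$ by $\C^*$ is canonically the pullback of
the extension $\P_{\psi(W)}$ of $\cJ^p(X)$. If $\psi(W)=0$, it has a canonical
splitting.
\end{claim}

\textbf{Remark:} Since $\C^*$ acts freely on $\P$, part (b) shows that it acts
freely on $\E$. In particular $\prod f_j(W)=1$ whenever the $f_j$ are
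admissible for $W$ and $\sum\dv f_j=0$. This is the vanishing statement which
[Bloch 89] and [M\"uller-Stach 95, Lemma 1] derive from Deligne cohomology.
Here it is a consequence of the proof.

\newpage
\begin{center}
\underline{\textbf{References}}
\end{center}

[Bloch 89] \ S. Bloch: Cycles and biextensions, Contemp. Math. 83, 19--30
(1989)

[Caib\u{a}r-Clemens 11] \ M. Caib\u{a}r, H. Clemens: Topological versions of
Abel-Jacobi, the height pairing, and the Poincar\'e bundle, arXiv:1104.4057

[Cheeger-Simons 85] \ J. Cheeger, J. Simons: Differential characters and
geometric invariants, Lecture Notes in Math. 1167, 50--80 (1985)

[Draper 69] \ R. Draper: Intersection theory in analytic geometry, Math. Ann.
180, 175--204 (1969)

[Fulton 84] \ W. Fulton: Intersection Theory, Springer (1984)

[Gillet-Soul\'e 90] \ H. Gillet, C. Soul\'e: Arithmetic intersection theory,
Publ. Math. IH\'ES 72, 93--174 (1990)

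[Gorchinskiy 08] \ S. Gorchinskiy: Notes on the biextension of Chow groups,
arXiv:0802.1437

[Hain 90] \ R. Hain: Biextensions and heights associated to curves of odd
genus, Duke Math. J. 61, 859--898 (1990)

[Hardt 75] \ R. Hardt: Topological properties of subanalytic sets, Trans.
Amer. Math. Soc. 211, 57--70 (1975)

[Harris 93] \ B. Harris: Cycle pairings and the heat equation, Topology 32,
225--238 (1993)

[Kerr-Lewis-M\"uller-Stach 06] \ M. Kerr, J. Lewis, S. M\"uller-Stach: The
Abel-Jacobi map for higher Chow groups, Compositio Math. 142, 374--396 (2006)

[M\"uller-Stach 95] \ S. M\"uller-Stach: $\C^*$-extensions of tori, higher
Chow groups and applications to incidence equivalence relations for algebraic
cycles, arXiv:alg-geom/9501004

[Mumford 70] \ D. Mumford: Abelian Varieties, Oxford Univ. Press (1970)

[Nakayama 25] \ Y. Nakayama: Asymptotics of local height pairing,
arXiv:2512.22551

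\end{document}
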